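\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

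\begin{document}

\title[Canonical divisors in genus seven and eight]{Rationality of the spaces of canonical divisors in genus seven and eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\M_7\times\p^6$ and $\M_8\times\p^6$ are rational, where $\M_g$ is the moduli space of curves of genus $g$. This was known with $\p^{116}$ and $\p^{56}$, respectively, in place of $\p^6$. It follows that, in both genera, the moduli space of curves with an effective canonical divisor is rational, and so is the moduli space of K3 surfaces with a hyperplane section. The rationality of $\M_7$ and $\M_8$ themselves remains open.
\end{abstract}

\maketitle

\section*{Introduction}

A variety $X$ is {\it stably rational} if $X\times\p^k$ is rational for some $k$. The least such $k$ will be called the {\it level} of $X$, so that rational varieties are those of level zero. The moduli space $\M_g$ of curves of genus $g$ is rational for $2\le g\le 6$, by the work of Igusa, Shepherd-Barron and Katsylo, see \cite{Ig1, SB1, SB2, Ka2, Ka3}. Stable rationality in this range is due to Koll\'ar and Schreyer \cite{KS}. It was recently extended to $g\le 10$ in \cite{St}, where the levels of $\M_7$ and $\M_8$ are bounded by $116$ and $56$. These are the best bounds known to us.

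The level decides which spaces fibred over $\M_g$ inherit rationality. The most natural one is the projectivized Hodge bundle, which parametrizes pairs $(C,D)$ with $D\in|K_C|$. It is rational exactly when the level of $\M_g$ is at most $g-1$. We reach this range in genus seven and eight.

\begin{Main}
The varieties $\M_7\times\p^6$ and $\M_8\times\p^6$ are rational.
\end{Main}

This falls short of the classical problem, since we do not decide whether $\M_7$ and $\M_8$ are rational.

By Mukai \cite{Mu2, Mu3}, general curves of genus $7$ and $8$ are linear sections of the spinor tenfold and of the Grassmannian of lines in $\p^5$. Each moduli space thus becomes the quotient of a Grassmannian of $7$-dimensional subspaces by a simple group. The factor $\p^6$ is spent on choosing a line in such a subspace, Proposition~\ref{flags}. All later choices have to be either canonical or paid for by affine factors found along the way. The general tools are Katsylo's slice method and the no-name lemma, see \cite{Ka1, BK, Do}. The stable rationality of generically free linear quotients of $\Spin_{10}$ is a related result of Kordonskii \cite{Ko}.

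In Section~2 the chosen line reduces the case of genus seven to a $34$-dimensional linear representation of a $10$-dimensional group. In genus eight the line is a symplectic form, and one is left with a Grassmannian modulo $\PSp_6$. The key point of Section~3 is that an invariant five-form then singles out a second line at no cost, through conditions which are linear, Proposition~\ref{reduction}. Section~4 deals with pluricanonical divisors and with curves on K3 surfaces.

\section{Preliminaries}

The ground field is $\C$ and all groups are linear algebraic. We write $\Gr(k,\Lambda)$ for the Grassmannian of $k$-dimensional subspaces of a vector space $\Lambda$, and $\p(\Lambda)=\Gr(1,\Lambda)$. The symbol $\sim$ denotes birational equivalence. If $G$ acts on an irreducible variety $X$, then $X/G$ is any variety with function field $\C(X)^G$. The action is {\it generically free} if the stabilizer of a general point is trivial.

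\begin{Lemma}[slice method, cf.\ \cite{Ka1, Do}]\label{slice}
Let $G$ act on an irreducible variety $X$. Let $H\subset G$ be a closed subgroup meeting every component of $G$, and let $Y\subset X$ be an irreducible, locally closed, $H$-stable subvariety. Assume that:
\begin{enumerate}
\item[(i)] $\dim Y+\dim G-\dim H=\dim X$;
\item[(ii)] there is a dense open $H$-stable $Y^0\subset Y$ such that $y\in Y^0$ and $gy\in Y^0$ imply $g\in H$.
\end{enumerate}
Then $X/G\sim Y/H$.
\end{Lemma}

\begin{proof}
The $G$-morphism $G\times^HY^0\to X$ is injective, and its source and target are irreducible of the same dimension. So it is birational.
\end{proof}

\begin{Lemma}[no-name lemma, see \cite{BK, Do, CGR}]\label{noname}
Let $G$ act generically freely on an irreducible variety $X$, and let $\mathcal E$ be a $G$-linearized vector bundle of rank $r$ on $X$. Then $\mathcal E$ has a basis of $G$-invariant rational sections. In particular $\mathcal E/G\sim X/G\times\A^r$ and $\p(\mathcal E)/G\sim X/G\times\p^{r-1}$.
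\end{Lemma}

The first equivalence also holds for a $G$-equivariant affine bundle. Indeed, such a bundle is the preimage of $1$ under an equivariant surjection $\mathcal E'\to\mathcal O_X$ of vector bundles. The lemma, applied to $\mathcal E'$, provides it with an invariant rational section.

Let $S$ be a half-spin representation of $\Spin_{10}$, so $\dim S=16$. The spinor tenfold $\Sigma\subset\p(S)$ parametrizes one family of maximal isotropic subspaces of $\C^{10}$. Let $V$ be a vector space of dimension $6$.

\begin{Theorem}[Mukai \cite{Mu2, Mu3}]\label{mukai}
Intersecting with $\Sigma\subset\p(S)$, respectively with $\Gr(2,V)\subset\p(\Lambda^2V)$, yields canonical curves and induces birational maps
\[
\Gr(7,S)/\Spin_{10}\dashrightarrow\M_7,\qquad
\Gr(8,\Lambda^2V)/\SL(V)\dashrightarrow\M_8.
\]
\end{Theorem}

Put $(G_7,\Lambda_7)=(\Spin_{10},S)$ and $(G_8,\Lambda_8)=(\SL(V),\Lambda^2V^*)$. Passing to annihilators in genus $8$, we get $\M_g\sim\Gr(7,\Lambda_g)/G_g$ in both cases. Consider the flag variety
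\[
F_g=\{([u],U)\in\p(\Lambda_g)\times\Gr(7,\Lambda_g)\mid u\in U\}.
\]

\begin{Proposition}\label{flags}
For $g=7,8$ we have $F_g/G_g\sim\M_g\times\p^6$.
\end{Proposition}

\begin{proof}
We first check that the adjoint group of $G_g$ acts generically freely on $\Gr(7,\Lambda_g)$. A general curve section $C$ has no automorphisms, so an element $h$ preserving it fixes it pointwise. Moreover $C$ contains $g$ general points of the ambient homogeneous variety, because $g$ points of $C$ span the linear space which cuts it out.

For $g=7$, the image of $h$ in $\SO_{10}$ thus preserves seven general maximal isotropic subspaces of one family. Each of these has dimension $5$ and meets the other six in six lines in general position, so $h$ acts on it as a scalar. The subspaces meet pairwise and span $\C^{10}$. Hence $h$ is central.

For $g=8$, the element $h$ preserves five general planes in $V$. Three of them decompose $V$ and the fourth identifies the summands, so $h$ is given by a single element of $\GL_2$. The fifth plane forces this element to commute with two general matrices. Again $h$ is central.

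Let $\mathcal U$ be the tautological bundle on $\Gr(7,\Lambda_g)$. The centre of $G_g$ acts on $\Lambda_g$ through a character of order $4$ if $g=7$, and of order $3$ if $g=8$. So it acts trivially on $\mathcal U\otimes\det\mathcal U$, respectively on $\mathcal U\otimes(\det\mathcal U)^{-1}$. The projectivization of this bundle is $F_g$, and Lemma~\ref{noname} applies.
\end{proof}

\section{Spinors and curves of genus seven}

This section is devoted to the first half of the Main Theorem.

\begin{Theorem}\label{seven}
The variety $\M_7\times\p^6$ is rational.
\end{Theorem}

We need the stabilizer of a general spinor, see \cite{Ig2}. The stabilizer in $\Spin_{10}$ of an isotropic line in $\C^{10}$ has Levi subgroup $(\Spin_8\times\C^*)/\mu_2$. Its unipotent radical $R$ is the vector representation of $\Spin_8$. We have $S=S_0\oplus S_1$, where $S_0,S_1$ are the half-spin representations of $\Spin_8$, on which $t\in\C^*$ acts by $t$ and $t^{-1}$. An element $b\in R$ acts by
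\[
(s_0,s_1)\longmapsto(s_0+b\cdot s_1,\,s_1),
\]
the dot being Clifford multiplication. Fix a non-isotropic $u\in S_0$. The orbit of $[u]$ in $\p(S)$ is dense and its stabilizer is
\[
K=R\rtimes(\Spin_7\times\C^*),
\]
where $\Spin_7\subset\Spin_8$ fixes $u$. As a $\Spin_7$-module, $I=S_0/\C u$ is the vector representation, while $S_1$ and $R$ are both isomorphic to the spin representation.

Write $I=\C\oplus E\oplus E^*$, with $E,E^*$ isotropic of dimension $3$ and the first summand orthogonal to them. Let $N\subset\Spin_7$ be the stabilizer of the unordered pair $\{E,E^*\}$. It has two components. The identity component is the double cover of $\GL(E)$ carrying a character $\delta$ with $\delta^2=\det E$, and under it
\[
S_1=\delta^{-1}\oplus\delta^{-1}E\oplus\delta E^*\oplus\delta .
\]
Here and below juxtaposition denotes twisting by a character. Put $T=\delta^{-1}E\oplus\delta E^*$. Isotropic lines in $S_1$ correspond bijectively to isotropic $3$-spaces in $I$, and the two isotropic lines of the plane $T^\perp=\delta^{-1}\oplus\delta$ correspond to $E$ and $E^*$. Therefore $N$ is the stabilizer of $T$ in $\Spin_7$.

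Let $H=(N\times\C^*)/\langle(-1,-1)\rangle$, and let $\lambda$ be the standard character of this factor $\C^*$. Set $\mu=\lambda\delta^{-1}$ and $\mu'=\lambda\delta$. The action on $E$ and the character $\mu$ identify the identity component $H^0$ with $\GL(E)\times\C^*$, and $\mu'=\mu\det E$. Conjugation by an element of $H\setminus H^0$ interchanges $E$ with $E^*$ and $\mu$ with $\mu'$.

\begin{Proposition}\label{linear}
There are $H$-modules $\mathcal V'$ and $\mathcal V''$, of dimensions $18$ and $16$, such that $F_7/G_7\sim(\mathcal V'\oplus\mathcal V'')/H$ and, as $H^0$-modules,
\[
\mathcal V'=\mu E\oplus\mu'E^*\oplus\mu S^2E\oplus\mu'S^2E^*,\qquad
\mathcal V''=\mu\,\mathfrak{sl}(E)\oplus\mu'\,\mathfrak{sl}(E).
\]
\end{Proposition}

\begin{proof}
Let $Y\subset F_7$ consist of the flags $([u],U)$ such that $U/\C u\subset I\oplus S_1$ is the graph of a linear map $T\to I$. Thus $Y=\Hom(T,I)$. An element of $\Spin_{10}$ which takes one point of $Y$ to another lies in $K$ and preserves $T\subset S/S_0$. So it belongs to the group $R\rtimes(N\times\C^*)$, which has dimension $18$ and stabilizes $Y$. As $42+45-18=69=\dim F_7$, Lemma~\ref{slice} gives
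\[
F_7/G_7\sim\Hom(T,I)\big/\big(R\rtimes(N\times\C^*)\big).
\]

The group $R$ acts by translations, through the linear map $R\to\Hom(T,I)$ induced by Clifford multiplication. This map is injective. Indeed, multiplication by $b\ne0$ has rank at least $4$ on $S_1$, hence at least $2$ on $T$, so it does not send $T$ into $\C u$. An element $t\in\C^*$ acts by the scalar $\lambda=t^2$, and $-1\in\Spin_7$ acts by $-1$. Consequently $F_7/G_7\sim\mathcal V/H$, where $\mathcal V$ is the quotient vector space $\Hom(T,I)/R$.

Since $T$ is self-dual, as $H^0$-modules we have
\[
\Hom(T,I)=(\mu E\oplus\mu'E^*)\otimes(\C\oplus E\oplus E^*),\qquad
R=\mu\oplus\mu E\oplus\mu'E^*\oplus\mu'.
\]
Using $\mu\Lambda^2E=\mu'E^*$ and $\mu'\Lambda^2E^*=\mu E$, we find $\mathcal V=\mathcal V'\oplus\mathcal V''$. Both summands are $H$-stable, because $\mathcal V''$ is the sum of the irreducible $H^0$-submodules of dimension $8$ and $\mathcal V'$ is the sum of the others.
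\end{proof}

We compare $\mathcal V'$ with the $14$-dimensional $H$-module
\[
\mathcal W=(E\oplus E^*)^{\oplus2}\oplus(\mu\oplus\mu'),
\]
in which $E\oplus E^*\subset I$ and $\mu\oplus\mu'=\lambda T^\perp$.

\begin{Lemma}\label{free7}
\begin{enumerate}
\item[(i)] $H$ acts generically freely on $\mathcal V'$.
\item[(ii)] $H$ acts generically freely on $\mathcal W$, and $\mathcal W/H$ is rational.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $(x,\xi,A,B)\in\mathcal V'$ be general, and view $A\colon E^*\to E$ and $B\colon E\to E^*$ as symmetric maps. Suppose that $(h,\mu)\in H^0$ fixes this point. Then $\mu\mu'\,hABh^{-1}=AB$. Taking traces gives $\mu\mu'=1$, so $h$ commutes with $AB$. Now $x$ is a cyclic vector for $AB$ and $hx=\mu^{-1}x$, whence $h=\mu^{-1}\mathrm{id}$. The invariance of $A$ then yields $\mu=1$.

For the other component, consider the $H^0$-invariant rational functions
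\[
f=\frac{B(x,x)}{A^{-1}(x,x)\,\xi(x)},\qquad
f'=\frac{A(\xi,\xi)}{B^{-1}(\xi,\xi)\,\xi(x)} .
\]
By Schur's lemma, an element of $H\setminus H^0$ transforms $f$ into $cf'$ for some constant $c$. This constant is the same for all such elements, since they form one coset of $H^0$. As $f/f'$ is not constant, none of them fixes a general point.

(ii) Write a point of $\mathcal W$ as $(x_1,\xi_1,x_2,\xi_2,a,a')$ and let $m$ be the $2\times2$ matrix $(\xi_i(x_j))$. The quadruples with a given invertible $m$ form one $\GL(E)$-orbit. Their stabilizer is the group $\C^*$ of automorphisms of $\ker\xi_1\cap\ker\xi_2$, on which $\det E$ is an isomorphism. So $(\mu,\mu')$ maps the stabilizer of the quadruple in $H^0$ isomorphically onto $(\C^*)^2$. It follows that the points with given invertible $m$ and with $aa'\neq0$ form one free $H^0$-orbit.

The other component acts on $E\oplus E^*$ by isometries interchanging the summands, so it transposes $m$. Thus $H$ acts generically freely, and $\C(\mathcal W)^H$ is generated by the independent functions $m_{11}$, $m_{22}$, $m_{12}+m_{21}$ and $m_{12}m_{21}$.
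\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{seven}}]
By Propositions~\ref{flags} and \ref{linear}, $\M_7\times\p^6\sim(\mathcal V'\oplus\mathcal V'')/H$. Lemma~\ref{free7} allows us to use Lemma~\ref{noname} three times:
\[
(\mathcal V'\oplus\mathcal V'')/H\sim\mathcal V'/H\times\A^{16}
\sim(\mathcal V'\oplus\mathcal W)/H\times\A^2\sim\mathcal W/H\times\A^{20}.
\]
The last variety is rational.
\end{proof}

\section{An invariant five-form and curves of genus eight}

We turn to the second half of the Main Theorem. The notation of Section~2 is no longer in force.

\begin{Theorem}\label{eight}
The variety $\M_8\times\p^6$ is rational.
\end{Theorem}

Fix a symplectic form $\omega$ on $V$. The orbit of $[\omega]$ in $\p(\Lambda^2V^*)$ is dense, and its stabilizer in $\PGL(V)$ is $\PSp(V)$. By means of $\omega$ we identify two-forms with self-adjoint endomorphisms of $V$. Then $\Lambda^2V^*/\C\omega$ becomes the $14$-dimensional space $J$ of traceless self-adjoint endomorphisms. Proposition~\ref{flags} and Lemma~\ref{slice} give
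\begin{equation}\label{sp}
\M_8\times\p^6\sim\Gr(6,J)/\PSp(V).
\end{equation}

Let $s_k(a_1,\dots,a_k)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(k)}$ be the standard polynomial, and put
\[
\varphi(a_0,\dots,a_4)=\tr\big(a_0\,s_4(a_1,\dots,a_4)\big)=\tfrac15\tr s_5(a_0,\dots,a_4).
\]
This is an invariant alternating form on $J$. It is the restriction of one of the classical primitive invariant forms on $\mathfrak{gl}(V)$, see \cite{Kos}. A non-zero five-form on a six-dimensional space has a one-dimensional kernel, so $\varphi$ distinguishes a line in every $U\in\Gr(6,J)$ on which it does not vanish.

Write $V=\C^2\otimes\C^3$, where $\C^2$ is symplectic and $\C^3$ has an orthonormal basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Let $e_i$ be the orthogonal projection onto $V_i=\C^2\otimes\varepsilon_i$. Then
\[
J=\aaa\oplus W,\qquad \aaa=\Big\{\sum u_ie_i\ \Big|\ \sum u_i=0\Big\},\qquad W=\bigoplus_{i<j}W_{ij},
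\]
where $W_{ij}\cong V_i\otimes V_j$ consists of the elements which map $V_i$ and $V_j$ into each other and kill the third plane. Call $u\in\aaa$ {\it regular} if the $u_i$ are distinct. The stabilizer of the set $\{V_1,V_2,V_3\}$ in $\PSp(V)$ is the $9$-dimensional group
\[
N=(\SL_2^3\rtimes\Sym_3)/\{\pm1\}.
\]
It acts linearly on $\aaa$ and on the $12$-dimensional space $W$.

\begin{Lemma}\label{free8}
$N$ acts generically freely on $\Gr(4,W)$.
\end{Lemma}

\begin{proof}
A general $T\in\Gr(4,W)$ projects isomorphically onto each $W_{ij}$. Pulling back the forms $\tr(a^2)$, we get a general triple of quadratic forms $q_1,q_2,q_3$ on $T$. An element $h\in N$ stabilizing $T$ permutes them. The permutation is trivial, because the ratios of their discriminants are general. So $h$ comes from some $(h_1,h_2,h_3)\in\SL_2^3$, and $h|_T$ commutes with $q_1^{-1}q_2$ and $q_1^{-1}q_3$. These two operators generate $\End(T)$. Therefore $h$ is a scalar on $T$, and it is the same scalar on every $V_i\otimes V_j$. This forces $h_1=h_2=h_3=\pm1$.
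\end{proof}

Let $\Omega\subset\Gr(4,W)$ be the $N$-stable open set of those $T$ which satisfy the following two conditions.
\begin{enumerate}
\item[(a)] The linear map $\aaa\to\Lambda^4T^*$, $a\mapsto(\iota_a\varphi)|_T$, is non-zero, and its kernel is spanned by a regular element $u_T$.
\item[(b)] The linear map $W/T\to\Lambda^3T^*$, $w\mapsto(\iota_w\iota_{u_T}\varphi)|_T$, is surjective.
\end{enumerate}
Here $\iota$ is contraction, and the map in (b) is well defined by (a). Set
\[
Y=\{U\in\Gr(6,J)\mid T=U\cap W\in\Omega,\ \ u_T\in U,\ \ (\iota_{u_T}\varphi)|_U=0\}.
\]

\begin{Lemma}\label{example}
There is $U\in Y$ with $\varphi|_U\neq0$. In particular $\Omega$ is not empty.
\end{Lemma}

\begin{proof}
Take $c,s\in\C$ with $c^2=1/3$ and $s^2=2/3$. Consider the orthogonal decomposition of $V$ into the planes
\[
P=V_1,\qquad P'=\C^2\otimes(c\varepsilon_2+s\varepsilon_3),\qquad
P''=\C^2\otimes(-s\varepsilon_2+c\varepsilon_3).
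\]
Let $Z\subset J$ be the five-dimensional space of elements vanishing on $P''$. Then $Z=\C\gamma_0\oplus T$, where $\gamma_0$ equals $1$ on $P$ and $-1$ on $P'$, and the elements of $T$ map $P$ and $P'$ into each other. Note that $T\subset W$.

On $P\oplus P'$ every $a\in Z$ satisfies $a^2=\frac14\tr(a^2)$. So there is a basis $\gamma_1,\dots,\gamma_4$ of $T$ such that $\gamma_0,\dots,\gamma_4$ are anticommuting involutions of $P\oplus P'$. They generate $\End(P\oplus P')$, their product is $\pm1$, and the product of any four is, up to sign, the fifth. Hence
\begin{equation}\label{clifford}
s_4(Z,Z,Z,Z)\subset Z,\qquad s_4(\gamma_1,\dots,\gamma_4)=\pm24\gamma_0,\qquad\varphi|_Z\neq0 .
\end{equation}

The component of $\gamma_0$ in $\aaa$ is $z=e_1-\frac13e_2-\frac23e_3$. The regular element $u=e_1-5e_2+4e_3$ is orthogonal to $z$ and to $W$ for the trace form, hence to $Z$. Put $U=\C u\oplus Z$. Since $u$ and $z$ are independent, $U\cap W=T$. By \eqref{clifford}, condition (a) holds with $u_T=u$, and we have $(\iota_u\varphi)|_U=0$ and $\varphi|_U\neq0$.

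It remains to check (b). Let $w\in J$ map $P$ and $P''$ into each other and vanish on $P'$. Then $w\in W$, and its block $P\to P''$ can be chosen freely. For $\theta\in\Lambda^3T$ put $\Gamma=s_3(\theta)$, a skew-adjoint operator. We have $\gamma w\gamma'=0$ for all $\gamma,\gamma'\in T$. Therefore
\[
\varphi(u\wedge w\wedge\theta)=\tr\big(u(w\Gamma-\Gamma w)\big)=2\tr(uw\Gamma).
\]
The last trace is that of the composition of blocks
\[
P'\xrightarrow{\ \Gamma\ }P\xrightarrow{\ w\ }P''\xrightarrow{\ u\ }P'.
\]
The third arrow is an isomorphism, being multiplication by $9cs$ on $\C^2$. If $\theta\ne0$, then $\Gamma=\gamma_0\gamma$ for some non-zero $\gamma\in T$, so the first arrow is non-zero. Thus the trace is non-zero for a suitable $w$. No non-zero $\theta$ annihilates the image of the map in (b), which is therefore surjective.
\end{proof}

\begin{Proposition}\label{reduction}
We have $\Gr(6,J)/\PSp(V)\sim\Gr(4,W)/N\times\A^4$.
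\end{Proposition}

\begin{proof}
Fix $T\in\Omega$ and write $u=u_T$. The subspaces $U\in\Gr(6,J)$ with $u\in U$ and $U\cap W=T$ correspond to the splittings of the surjection $J/(\C u\oplus T)\to\aaa/\C u$. They form an affine space of dimension $8$. Explicitly, for a fixed $z\in\aaa\setminus\C u$, they are the spaces $\C u\oplus T\oplus\C(z+w)$ with $w\in W/T$. Since $(\iota_u\varphi)|_T=0$, such a space lies in $Y$ if and only if
\[
(\iota_w\iota_u\varphi)|_T=-(\iota_z\iota_u\varphi)|_T .
\]
By (b), these are four independent affine-linear equations in $w$. So $Y\to\Omega$ is an $N$-equivariant affine bundle of rank $4$, and $Y$ is irreducible of dimension $36$. Lemmas~\ref{free8} and \ref{noname} give $Y/N\sim\Gr(4,W)/N\times\A^4$.

The open set $Y^0\subset Y$ where $\varphi|_U\ne0$ is dense, by Lemma~\ref{example}. For $U\in Y^0$ the kernel of $\varphi|_U$ is spanned by a regular element of $\aaa$, whose eigenspaces are $V_1,V_2,V_3$. Hence an element of $\PSp(V)$ taking one point of $Y^0$ to another lies in $N$. As $36+21-9=48=\dim\Gr(6,J)$, Lemma~\ref{slice} completes the proof.
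\end{proof}

Three of the four affine parameters just obtained will pay for the choice of a line in $T$. Let
\[
F=\{([w],T)\in\p(W)\times\Gr(4,W)\mid w\in T\}.
\]

\begin{Proposition}\label{last}
The variety $F/N$ is rational.
\end{Proposition}

\begin{proof}
Choose a symplectic basis $v^+,v^-$ of $\C^2$ and put $V^\pm=v^\pm\otimes\C^3$. Let $N'\subset N$ be the stabilizer of the unordered pair $\{V^+,V^-\}$. It is generated by the diagonal torus $D=(\C^*)^3/\{\pm1\}$, by $\Sym_3$, and by the element $j$ given by $v^+\mapsto v^-$, $v^-\mapsto-v^+$. Thus $N'/D=\Sym_3\times\Z/2$. As an $N'$-module,
\[
W=W_0\oplus M,\qquad M\cong\Lambda^2V^+\oplus\Lambda^2V^-,
\]
where $W_0$ consists of the elements preserving $V^+$ and $V^-$. An element $w\in W_0$ acts on $V^+$ by a $3\times3$ matrix $m$ with zero diagonal, and on $V^-$ by its transpose. The groups $D$ and $\Sym_3$ act on $m$ by conjugation, and $j$ acts by transposition. Set
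\[
\pi^+=m_{13}m_{32}m_{21},\qquad\pi^-=m_{31}m_{23}m_{12}.
\]

Assume that $\pi^+$ and $\pi^-$ are distinct and non-zero. Then the blocks $V_i\to V_k$ of $w$, for $i\neq k$, are invertible, and their composition $V_1\to V_2\to V_3\to V_1$ has eigenvalues $\pi^\pm$. So $V^+$ and $V^-$ are the only non-trivial subspaces stable under $w,e_1,e_2,e_3$. Hence Lemma~\ref{slice} applies to $F_0=\{([w],T)\in F\mid w\in W_0\}$, the dimension count being $29+9-3=35$. We obtain $F/N\sim F_0/N'$.

The torus $D_0=\{(t,t,t)\}/\{\pm1\}$ is normal in $N'$ and acts trivially on $W_0$. We claim that $N'/D_0$ acts generically freely on $\p(W_0)$. Suppose that $h\in N'$ multiplies a general $m$ by a scalar $\rho$. The three products $m_{ik}m_{ki}$ have general ratios, so $h$ has trivial image in $\Sym_3$ and $\rho^2=1$. The ratio $\pi^+/\pi^-$ is general, so $h\in D$ and $\rho^3=1$. Thus $\rho=1$ and $h\in D_0$, as claimed.

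For a general point of $F_0$, the space $T/\C w$ is the graph of a linear map from a three-dimensional subspace of $W_0/\C w$ to $M$. By Lemma~\ref{noname} for the group $N'/D_0$, the rank five bundle on $\p(W_0)$ with fibres $W_0/\C w$ has an invariant rational basis. Trivializing the tautological bundle on an affine cell of $\Gr(3,\C^5)$, we get an $N'$-equivariant birational equivalence
\begin{equation}\label{product}
F_0\sim\p(W_0)\times M^{\oplus3}\times\A^6,
\end{equation}
with trivial action on $\A^6$.

Let $x_{ik}$ and $y_{ik}$, for $i<k$, be the coordinates on $\Lambda^2V^+$ and $\Lambda^2V^-$. The weights of $D$ on these spaces are $t_it_k$ and $(t_it_k)^{-1}$. The three characters $t_it_k$ form a basis of the character group of $D$. So $D$ acts generically freely on $M$, and $\C(M)^D$ is generated by the three products $x_{ik}y_{ik}$. These are permuted by $\Sym_3$ and fixed by $j$. Let $L$ be the one-dimensional module on which $j$ acts by $-1$, while $D$ and $\Sym_3$ act trivially. Then $N'$ acts generically freely on $M\oplus L$, and
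\[
(M\oplus L)/N'\sim\A^3/\Sym_3\times\A^1/\{\pm1\}
\]
is rational. The action of $N'$ on $\p(W_0)\times M$ is generically free as well, by the claim above and because $D_0\subset D$. So \eqref{product} and Lemma~\ref{noname} yield
\begin{align*}
F_0/N'&\sim\big(\p(W_0)\times M\big)/N'\times\A^{18}\\
&\sim\big(\p(W_0)\times(M\oplus L)\big)/N'\times\A^{17}\\
&\sim(M\oplus L)/N'\times\p^5\times\A^{17}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{eight}}]
Lemmas~\ref{free8} and \ref{noname} give $F/N\sim\Gr(4,W)/N\times\p^3$. Together with \eqref{sp} and Proposition~\ref{reduction}, this shows that $\M_8\times\p^6\sim F/N\times\A^1$. The latter is rational by Proposition~\ref{last}.
\end{proof}

\begin{Remark}
In both proofs the factor $\p^6$ is consumed by the first step, Proposition~\ref{flags}. The affine factors appearing later come from other fibrations of $F_g/G_g$, and we have no way of cancelling them against it. So we only know that the levels of $\M_7$ and $\M_8$ lie between $0$ and $6$.
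\end{Remark}

\section{Two consequences}

The first consequence concerns divisors. For $k\ge1$, let $\mathcal D_{g,k}$ be the moduli space of pairs $(C,D)$, where $C$ is a smooth curve of genus $g$ and $D\in|kK_C|$.

\begin{Theorem}
For $g=7,8$ and every $k\ge1$, the variety $\mathcal D_{g,k}$ is rational. So is the moduli space of curves of genus $g$ with a non-zero holomorphic $k$-differential.
\end{Theorem}

\begin{proof}
Over the open set of $\M_g$ of curves without automorphisms, the spaces $H^0(C,kK_C)$ form a vector bundle of rank $r\ge g\ge7$. The two moduli spaces are birational to $\M_g\times\p^{r-1}$ and $\M_g\times\A^r$, and the Main Theorem applies.
\end{proof}

For $g=7$ and $k=1$, the rationality of $\mathcal D_{g,k}$ is equivalent to Theorem~\ref{seven}.

The second consequence concerns K3 surfaces. Let $\mathcal P_g$ be the moduli space of pairs $(X,C)$, where $X$ is a K3 surface and $C\subset X$ is a smooth curve of genus $g$ whose class is ample and primitive.

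\begin{Theorem}
The varieties $\mathcal P_7$ and $\mathcal P_8$ are rational.
\end{Theorem}

\begin{proof}
By \cite{Mu1}, a general polarized K3 surface of genus $g=7$, respectively $g=8$, is the section of $\Sigma$, respectively of $\Gr(2,V)$, by a $g$-dimensional projective subspace. This subspace is unique up to the action of $G_g$. Such a surface has no non-trivial polarized automorphisms. So $\mathcal P_g$ is birational to the quotient by $G_g$ of the variety of flags $\p^{g-1}\subset\p^g$ in $\p(S)$, respectively in $\p(\Lambda^2V)$.

With $\mathcal U$ as in the proof of Proposition~\ref{flags}, this flag variety is $\p(S/\mathcal U)$ for $g=7$ and $\p(\mathcal U^*)$ for $g=8$. After twisting by $\det\mathcal U$, the centre of $G_g$ acts trivially on either bundle. Lemma~\ref{noname} gives $\mathcal P_7\sim\M_7\times\p^8$ and $\mathcal P_8\sim\M_8\times\p^6$. Both are rational by the Main Theorem.
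\end{proof}

\end{document}
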